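# Goodness-of-Fit Testing for Time Series Models via Residuals That Are IID in Total Variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parameter estimation changes the null distribution of a test of serial independence applied to residuals, and the known remedies are tied to particular statistics. We show that this effect can be removed for all statistics at once. For a general class of causal and invertible models with unknown innovation distribution, we construct a randomized $\sqrt n$-consistent estimator whose residual ranks are asymptotically a uniform permutation in total variation. For GARCH and other location-scale models, the residuals themselves are asymptotically iid in total variation, up to a common shift and rescaling. For ARMA models no shift or rescaling is needed. Tests based on these residuals attain the semiparametric local power envelope, and one distribution-free test is consistent against general stationary ergodic alternatives. In location-scale models the limit law of the randomization is uniquely determined, and half-sample estimation cannot replace it. Finite Fisher information is enough smoothness, whereas no estimator succeeds for all log-Lipschitz innovation densities.

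## 1. Introduction

Suppose that $X_1,\dots,X_n$ are observed from a stationary time series, and that we wish to check a causal and invertible model
$$X_j=g(Z_{-\infty:j};\beta),\qquad Z_j=h(X_{-\infty:j};\beta).\tag{1.1}$$
Here $\beta$ lies in an open set $\Theta\subset\mathbb R^d$, and the $Z_j$ are iid with an unknown continuous distribution function $F$. We assume throughout that $h$ is an increasing homeomorphism of $\mathbb R$ in its last argument $X_j$. Replacing the unobserved past by zeros gives the residuals
$$\hat Z_j(\beta)=h(\dots,0,0,X_1,\dots,X_j;\beta).\tag{1.2}$$

The usual check inserts an estimator into (1.2) and tests the residuals for independence. Since Box and Pierce (1970) it has been known that estimation changes the null distribution of such a test. Wan and Davis (2022) found the change for the auto-distance covariance function (ADCV) and corrected for it by a bootstrap. Davis and Fernandes (2025) sought residuals that need no correction, and obtained them by sample splitting for certain combinations of statistic, estimator and innovation law. In both approaches, a new statistic requires a new limit theorem.

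We ask whether $\beta$ can be estimated, without knowledge of $F$, so that *no* statistic distinguishes the residuals from iid noise. It can. Take a semiparametrically efficient estimator and add independent Gaussian noise with the same covariance. The whole vector of residual ranks is then close in total variation to a uniform permutation. In location-scale models, the standardized residuals are close in total variation to the standardized innovations. The ADCV with any weight measure and any number of lags, or a discontinuous or data-driven statistic, can therefore be calibrated as for iid data. Our estimator requires only a preliminary $\sqrt n$-consistent estimator and the ranks of residuals at $d+2$ parameter values.

Section 2 gives background and reviews earlier work. Section 3 contains the construction, the main theorems and a converse. Section 4 treats level and power. ARMA and GARCH models are covered in Sections 5 and 6. Section 7 shows that the goal is unattainable when the innovation density is slightly too rough. The proofs are in the appendices.

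## 2. Residual diagnostics and total variation

Let $\hat\varphi_k$ be the empirical characteristic function of the pairs $(z_j,z_{j+k})$ from a series $z$. The sample ADCV at lag $k$ with weight measure $\mu$ is
$$\hat V_k(z;\mu)=\int|\hat\varphi_k(x,y)-\hat\varphi_k(x,0)\hat\varphi_k(0,y)|^2\,\mu(dx,dy).$$
For iid data, $n\hat V_k$ converges in distribution to the squared norm $\|G_k\|_\mu^2$ of a Gaussian process (Davis et al., 2018). For residuals, Wan and Davis (2022) obtain $\|G_k+\xi_k\|_\mu^2$, where $\xi_k$ depends on the model and the estimator. Their condition on $\mu$ excludes the weight of Székely et al. (2007). Li et al. (2026) find a similar correction for kernel statistics.

Davis and Fernandes (2025) estimate $\beta$ from the first half of the sample, as in Durbin (1973), and compute residuals on the whole sample. The iid limit is recovered if the statistic and the estimator satisfy a covariance identity. For the ADCV in an ARMA model fitted by Gaussian likelihood, that identity requires Gaussian innovations. Tao et al. (2026) treat a generalized spectral statistic under a similar identity.

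We use a criterion that does not refer to a statistic. For random elements $Y,Y'$ of the same space, let
$$d_{TV}(Y,Y')=\sup_B|\mathbb P(Y\in B)-\mathbb P(Y'\in B)|.$$
We bound this distance for residual vectors of length $n-o(n)$.

Randomizing a nuisance parameter is an old idea. Durbin (1961) used random substitution to obtain exact tests in models with a sufficient statistic. Johnson (2004) evaluated Pearson's statistic at a posterior draw. Johnson (2007) noted that any pivotal quantity keeps its distribution at such a draw when the true parameter is drawn from the prior; see also Gosselin (2011). Barber and Janson (2022) and Bhaduri et al. (2025) calibrate arbitrary statistics by sampling approximately exchangeable copies of the data. These results concern parametric null hypotheses or average over a prior. In our setting $F$ is a fixed, unknown, infinite-dimensional parameter. We know of no earlier total variation result for residuals in this setting.

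Our estimator also builds on earlier work. Efficient estimation in time series was developed by Kreiss (1987) and Drost et al. (1997), and its connection with ranks by Hallin and Werker (2003). Serial rank statistics were studied by Hallin et al. (1985). Estimating Fourier coefficients of a score by differences of rank statistics goes back to Beran (1974). The pilot sample is as in Bickel (1982), and the rounding step is Le Cam's.

## 3. General result

Let (1.1) hold with $\beta=\beta_0$. Choose integers $r=r_n\to\infty$ with $r=o(n)$, and put $N=n-r$. We discard the first $r$ residuals, which are distorted by the zero initial values; $r$ may grow arbitrarily slowly. Let $R(\beta)$ be the vector of ranks of $\hat Z_{r+1:n}(\beta)$, with ties broken by time. Let $\Pi_N$ be a uniform permutation of $\{1,\dots,N\}$. For $\beta\notin\Theta$, set $\hat Z_j(\beta)=X_j$.

Write $\mathcal F_j=\sigma(X_{-\infty:j})$ and $\mathbb E_j=\mathbb E[\,\cdot\,|\mathcal F_j]$. Define the Hilbert space
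$$\mathcal H=\{t\in L^2(\mathcal F_0):\mathbb E_{-1}t=0\}.$$
For $t\in\mathcal H$, let $t_j$ be its shift to time $j$, and let $t_j(x)$ be the value of $t_j$ when $X_j$ is replaced by $x$. Let $\mathcal H^\circ\subset\mathcal H$ consist of the functions of $Z_0$ alone, and let $\mathcal H^*$ be its orthogonal complement. We make three assumptions.

**(M1)** There are estimators $\bar\beta_n=\bar\beta_n(X_{1:n})$ with $\sqrt n(\bar\beta_n-\beta_0)=O_p(1)$.

**(M2)** Given $\mathcal F_{j-1}$, the variable $X_j$ has a density $p_j$. For $\beta$ near $\beta_0$, the distribution function $x\mapsto F(h(\dots,0,X_{1:j-1},x;\beta))$ has a density $\hat p_j(\cdot\,;\beta)$. There is $s\in\mathcal H^d$ such that, for every $M$ and every sequence $r$ as above,
$$\sup_{|u|\le M}\sum_{j=r+1}^n\int\Big(\sqrt{\hat p_j(x;\beta_0+u/\sqrt n)}-\sqrt{p_j(x)}-\frac{u^Ts_j(x)}{2\sqrt n}\sqrt{p_j(x)}\Big)^2dx\xrightarrow{p}0.$$

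**(M3)** With $s^*=s-\mathbb E[s|Z_0]$, the matrix $J=\mathbb E[s^*s^{*T}]$ is nonsingular.

Condition (M2) is differentiability in quadratic mean, with the effect of the initial values included. The vector $s^*$ is the efficient score when $F$ is unknown. We write $\Delta_n=n^{-1/2}\sum_{j=1}^ns_j^*$.

The estimator is built from cosine moments of the ranks. Let $c_0=1$ and $c_i(v)=\sqrt2\cos(\pi iv)$ for $i\ge1$. An *index* is a vector $l=(l_0,\dots,l_k)$ of nonnegative integers with $l_0\neq0$ and $l_k\ne0$. Put
$$|l|=k+l_0+\dots+l_k,\qquad e_l(v_0,\dots,v_k)=\prod_{i=0}^kc_{l_i}(v_i).$$
Let $\mathcal L$ be the set of indices with $k\ge1$. For a rank vector $R=R_{r+1:n}$ and $l\in\mathcal L$, define
$$T_l(R)=\frac1{\sqrt n}\sum_{j=r+k+1}^ne_l\Big(\frac{R_j}N,\dots,\frac{R_{j-k}}N\Big).$$

Choose a pilot size $n_0\to\infty$ with $n_0=o(n)$, and put $r_0=\lfloor\sqrt{n_0}\rfloor$. Choose $K\to\infty$ with $K=o(\log n_0)$. Let $\mathbf T_{r,n}(\beta)$ be the vector with entries $T_l(R(\beta))$, $l\in\mathcal L$, $|l|\le K$. The subscripts indicate the stretch of residuals that is ranked. The procedure has four steps.

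1. Round $\bar\beta_{n_0}$ to the grid $n_0^{-1/2}\mathbb Z^d$ and $\bar\beta_n$ to the grid $n^{-1/2}\mathbb Z^d$.
2. With $\iota_1,\dots,\iota_d$ the coordinate vectors, form the matrix $\hat A$ with columns
$$\mathbf T_{r_0,n_0}(\bar\beta_{n_0})-\mathbf T_{r_0,n_0}(\bar\beta_{n_0}+\iota_i/\sqrt{n_0}),\qquad i=1,\dots,d.$$
Put $\hat J=\hat A^T\hat A$, replaced by the identity if it is singular.
3. Compute $\hat\beta=\bar\beta_n+n^{-1/2}\hat J^{-1}\hat A^T\mathbf T_{n_0,n}(\bar\beta_n)$.
4. Draw $\zeta\sim\mathcal N(0,I_d)$ independently of the data, and set
$$\tilde\beta=\hat\beta+n^{-1/2}\hat J^{-1/2}\zeta.$$
If $|\tilde\beta-\bar\beta_n|>n^{-1/4}$, replace $\tilde\beta$ by $\bar\beta_n$.

Write $\tilde Z=\hat Z_{r+1:n}(\tilde\beta)$ and $\tilde R=R(\tilde\beta)$.

**Theorem 3.1.** *Under (M1)–(M3), $\sqrt n(\hat\beta-\beta_0)=J^{-1}\Delta_n+o_p(1)$, and*
$$d_{TV}(\tilde R,\Pi_N)\to0.\tag{3.1}$$

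The proof is in Appendix A.

More can be said for location-scale models
$$X_j=m_j(\beta)+\sigma_j(\beta)Z_j,\tag{3.2}$$
where $m_j(\beta)$ and $\sigma_j(\beta)>0$ are functions of $X_{-\infty:j-1}$. Hats denote the versions with zero initial values, and an omitted argument means $\beta_0$. Conditions (M2) and (M3) are replaced by the following.

**(L1)** $F$ has an absolutely continuous density $f$ with $\int(1+z^2)(f'/f)^2f\,dz<\infty$.

**(L2)** The functions $\hat m_j,\hat\sigma_j$ are continuously differentiable on a fixed neighbourhood of $\beta_0$. Let $\hat W_j(\beta)=\hat\sigma_j(\beta)^{-1}(\partial_\beta\hat m_j(\beta),\partial_\beta\hat\sigma_j(\beta))$, a $d\times2$ matrix. There is $W_j=w(X_{-\infty:j-1})$ with $\mathbb E|W_0|^2<\infty$ such that, for every $M$,
$$\frac1n\sum_{j=1}^n\ \sup_{|\beta-\beta_0|\le M/\sqrt n}|\hat W_j(\beta)-W_j|^2\xrightarrow p0.$$
For $u\ne0$, the vector $W_0^Tu$ is not almost surely constant.

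**(L3)** $\sum_{j\ge1}\{(\hat m_j-m_j)^2/\sigma_j^2+\log^2(\hat\sigma_j/\sigma_j)\}<\infty$ almost surely.

**Theorem 3.2.** *In model (3.2), conditions (L1)–(L3) imply (M2) and (M3). Assume also (M1), and put $\bar W=\mathbb EW_0$ and $(a_n,b_n)^T=-\bar W^T(\tilde\beta-\beta_0)$. Then*
$$d_{TV}\Big(\big(e^{-b_n}(\tilde Z_j-a_n)\big)_{r<j\le n},\ Z_{r+1:n}\Big)\to0.\tag{3.3}$$

Let $\operatorname{St}(z)$ denote a vector $z$ standardized by its sample mean and standard deviation. The unknown $a_n,b_n$ cancel under standardization, so
$$d_{TV}\big(\operatorname{St}(\tilde Z),\operatorname{St}(Z_{r+1:n})\big)\to0.\tag{3.4}$$

The next result shows that the Gaussian perturbation in step 4 is forced.

**Theorem 3.3.** *Assume the conditions of Theorem 3.2. Let $\beta^\dagger$ be a $\sqrt n$-consistent, possibly randomized, estimator whose residuals satisfy (3.3) for some random $a_n,b_n=O_p(n^{-1/2})$. Then*
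$$\sqrt n(\beta^\dagger-\hat\beta)\xrightarrow d\mathcal N(0,J^{-1}).$$
*Moreover, $\beta^\dagger$ has no half-sample expansion $\sqrt n(\beta^\dagger-\beta_0)=2n^{-1/2}\sum_{j\le n/2}y_j+o_p(1)$ with $0\ne y\in\mathcal H^d$.*

Theorems 3.2 and 3.3 are proved in Appendix B.

**Remark 3.4.** The mechanism is exact in a Gaussian linear regression with known variance. Least squares removes the projection of the errors on the regressors, and step 4 puts back an independent copy of that projection. For time series there is no such decomposition. The proof uses a change of measure instead, which needs no regularity of the test statistic.

## 4. Level and power

The following is immediate from the definition of $d_{TV}$.

**Corollary 4.1.** *Under (M1)–(M3), $\sup_\phi|\mathbb E\phi(\tilde R)-\mathbb E\phi(\Pi_N)|\to0$, where the supremum is over all functions with values in $[0,1]$. Under the conditions of Theorem 3.2, the same holds for $\operatorname{St}(\tilde Z)$ and $\operatorname{St}(Z_{r+1:n})$, over all measurable $\phi$.*

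Thus every rank test that has level $\alpha$ for iid data has level $\alpha+o(1)$ when applied to $\tilde R$. In location-scale models the same is true of every permutation test applied to $\operatorname{St}(\tilde Z)$. The model is never refitted.

To study power, let $\mathbb P$ denote the law of $X_{-\infty:n}$ under the model. We say that laws $\mathbb Q_n$ have *score* $t\in\mathcal H$ if, under $\mathbb P$,
$$\log\frac{d\mathbb Q_n}{d\mathbb P}=\frac1{\sqrt n}\sum_{j=1}^nt_j-\frac12\|t\|^2+o_p(1).$$
Likelihood ratios always refer to absolutely continuous parts. The tangent space of the model is
$$\mathcal T=\{u^Ts^*+t^\circ:u\in\mathbb R^d,\ t^\circ\in\mathcal H^\circ\},$$
and $t^\perp$ denotes the component of $t$ orthogonal to $\mathcal T$. A *local null sequence* has a score in $\mathcal T$ and makes $\hat Z_{r+1:n}(\beta_0+u/\sqrt n)$ iid for some $u$. Let $\Phi$ be the standard normal distribution function, and put $z_\alpha=\Phi^{-1}(1-\alpha)$ for $0<\alpha<1$.

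**Theorem 4.2.** *Assume (M1)–(M3), and let $\mathbb Q_n$ have score $t$.*

*(a) If $t^\perp=0$, then (3.1) also holds under $\mathbb Q_n$.*

*(b) If $t^\perp\ne0$, any sequence of tests with limiting level at most $\alpha$ under all local null sequences has limiting power at most $1-\Phi(z_\alpha-\|t^\perp\|)$ under $\mathbb Q_n$. The bound is attained by such a sequence that depends on the data only through $\tilde R$.*

So neither the randomization nor the passage to ranks lowers the local power envelope.

The test in (b) depends on $t$. For an omnibus test, let $q_l$ be the exact $p$-value of $|T_l|$ under a uniform permutation. Fix summable weights $w_l>0$ and put
$$M_n(R)=\sum_{l\in\mathcal L}w_l\log(1/q_l(R)).$$
This is a weighted Fisher combination; see Genest and Rémillard (2004) for a related test of randomness. Reject when $M_n(\tilde R)$ exceeds the $(1-\alpha)$-quantile of $M_n(\Pi_N)$. The critical value depends neither on the model nor on $F$. For fixed alternatives we use the following condition.

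**(A)** The series $\{X_j\}$ is stationary and ergodic, and the unrounded $\bar\beta_n$ lie in a compact set $\Theta_0\subset\Theta$. On a compact neighbourhood of $\Theta_0$, almost surely, $Z_j(\beta)=h(X_{-\infty:j};\beta)$ is continuous in $\beta$ and $\hat Z_j(\beta)-Z_j(\beta)\to0$ uniformly as $j\to\infty$.

**Theorem 4.3.** *(a) Under (M1)–(M3), the rejection probability under laws with score $t$ tends to $\alpha$ if $t^\perp=0$. It tends to a limit larger than $\alpha$ if $t^\perp\neq0$.*

*(b) Under (A), if $\{Z_j(\beta)\}$ is iid for no $\beta\in\Theta_0$, the rejection probability tends to one.*

Part (b) needs no mixing condition and no convergence of the estimator. It includes residuals that are pairwise but not jointly independent, whose population ADCV is zero at every lag. Theorems 4.2 and 4.3 are proved in Appendix C.

## 5. Example: ARMA($p,q$)

Let
$$X_j=\sum_{i=1}^p\phi_iX_{j-i}+Z_j+\sum_{i=1}^q\theta_iZ_{j-i},$$
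and let $\Theta$ be the causal and invertible region for $\beta=(\phi_1,\dots,\phi_p,\theta_1,\dots,\theta_q)^T$. Assume that the true AR and MA polynomials have no common zero and that $(\phi_p,\theta_q)\neq(0,0)$. Take for $\bar\beta_n$ the Gaussian pseudo-likelihood estimator.

**Corollary 5.1.** *If $Z_0$ has mean zero and finite variance and satisfies (L1), then*
$$d_{TV}(\tilde Z,Z_{r+1:n})\to0.$$

In particular, $n\hat V_k(\tilde Z;\mu)\xrightarrow d\|G_k\|_\mu^2$ whenever this limit holds for the innovations. No correction term appears, the innovations need not be Gaussian, and the weight of Székely et al. (2007) is allowed. The proof is in Appendix D.

## 6. Example: GARCH($p,q$)

Let $X_j=\sigma_jZ_j$ be strictly stationary, with $\mathbb EZ_0=0$, $\mathbb EZ_0^2=1$ and
$$\sigma_j^2=\alpha_0+\sum_{i=1}^p\alpha_iX_{j-i}^2+\sum_{i=1}^q\theta_i\sigma_{j-i}^2.$$
Assume that $p\geq1$, that all coefficients are positive, and that $\sum_{i\ge1}\alpha_iz^i$ and $1-\sum_i\theta_iz^i$ have no common zero.

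Ranks do not identify a common scale. As in Drost and Klaassen (1997), we therefore absorb $\sqrt{\alpha_0}$ into the innovations and use
$$\beta=(\alpha_1/\alpha_0,\dots,\alpha_p/\alpha_0,\theta_1,\dots,\theta_q)^T.$$
The set $\Theta$ consists of the positive vectors with $\sum\theta_i<1$. Let $\bar\beta_n$ come from the Gaussian quasi-likelihood estimator, computed over a compact set with the true value in its interior.

**Corollary 6.1.** *If $\mathbb EZ_0^4<\infty$ and (L1) holds, then*
$$d_{TV}\big(\operatorname{St}(\tilde Z),\operatorname{St}(Z_{r+1:n})\big)\to0.$$

The proof is in Appendix D. There we also verify (A), for both ARMA and GARCH residuals, for every stationary ergodic series with $\mathbb E\log^+|X_0|<\infty$, provided $\bar\beta_n$ is restricted to a compact subset of $\Theta$.

## 7. Example: AR(1) with a rough innovation density

The limit theorem of Wan and Davis (2022) needs no density. For a statement about all statistics, smoothness cannot be dropped.

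Let $\varphi$ be the standard normal density. Consider densities $f$ with mean zero and variance one such that $f-\varphi$ is infinitely differentiable, vanishes outside $[0,1]$, and satisfies
$$|(f-\varphi)(x)-(f-\varphi)(y)|\le\tfrac1{10}|x-y|\log\frac e{|x-y|},\qquad x,y\in[0,1].\tag{7.1}$$
Let $\mathcal D$ be the uniform closure of this set. Its members are positive, have Gaussian tails, and are Hölder continuous of every order below one.

**Theorem 7.1.** *Consider the stationary model $X_j=\beta X_{j-1}+Z_j$. For every sequence of possibly randomized estimators $\beta^\dagger_n\in[-1,1]$, there are $\beta\in[-\frac12,\frac12]$ and an innovation density $f\in\mathcal D$ for which*
$$\limsup_{n\to\infty}d_{TV}\Big(\operatorname{St}\big((X_j-\beta_n^\dagger X_{j-1})_{r<j\le n}\big),\ \operatorname{St}(Z_{r+1:n})\Big)=1.$$

The proof is in Appendix E. Every Lipschitz member of $\mathcal D$ satisfies (L1). If the logarithm in (7.1) is deleted, Corollary 5.1 therefore gives one estimator for which the distance tends to zero for every $\beta$ and $f$.

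## 8. Conclusion

One randomization of an efficient estimator removes the estimation effect from all rank tests of serial independence. In location-scale models it does so for all tests on standardized residuals. The local power envelope is unchanged.

The guarantees are asymptotic. They hold at each model satisfying the conditions and, for ranks, along its local perturbations. We give no convergence rate and report no simulations, so the choice of $n_0$ and $K$ in finite samples remains to be studied. As with any randomized procedure, the decision on a given data set can depend on the draw of $\zeta$.

## Appendices

Below, $C$ is a constant and $\kappa_n$ is a deterministic quantity bounded by $n^{o(1)}$; both may change at each appearance. Vectors and matrices carry the Euclidean norm. We often use Lenglart's inequality: a sum of martingale differences is $o_p(1)$ if the sum of its conditional second moments is. Likewise, a sum of nonnegative adapted terms is $o_p(1)$ if the sum of its conditional means is.

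## A. Proof of Theorem 3.1

Put $U_j=F(Z_j)$ and identify $e_l$ with $e_l(U_0,\dots,U_{-k})$. By (1.1), $\mathcal F_0$ is generated, up to null sets, by the iid uniform variables $U_{-\infty:0}$. Hence the $e_l$ with $k=0$ form an orthonormal basis of $\mathcal H^\circ$, and those with $l\in\mathcal L$ form one of $\mathcal H^*$. Write $R^u=R(\beta_0+u/\sqrt n)$. For a series $V=V_{r+1:n}$ and for $t\in\mathcal H^*$, define
$$S_l(V)=\frac1{\sqrt n}\sum_{j=r+k+1}^ne_l(V_j,\dots,V_{j-k}),\qquad T[t]=\sum_{l\in\mathcal L,\,|l|\le K}\langle t,e_l\rangle T_l.$$

*Proof of Theorem 3.1.* We use Propositions A.1–A.6 below. Proposition A.6 gives the expansion of $\hat\beta$ and shows that $\hat J\xrightarrow pJ$. The replacements in steps 2 and 4 therefore occur with vanishing probability and can be ignored.

Apply Proposition A.1 with $Y_n(u)=R^u$, with $\nu_n$ the uniform law on permutations, and with $D_n=T[s^*]$ defined coordinatewise. Its hypothesis (i) is (A.4) with $t=s^*$. Its hypothesis (ii) is Proposition A.5(b) with $t^\circ=0$. This proves (3.1). ∎

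The first proposition is the central step and does not involve the time series structure.

**Proposition A.1.** *Let the data have law $\mathbb P_n$. Let $Y_n(u)$, $u\in\mathbb R^d$, be jointly measurable functions of $u$ and the data, with values in a probability space $(E_n,\nu_n)$. Let $D_n:E_n\to\mathbb R^d$ be measurable, let $\Delta_n=O_p(1)$, and let $J$ be positive definite. Suppose that for each fixed $u$:*

*(i) $D_n(Y_n(u))=\Delta_n-Ju+o_p(1)$;*

*(ii) there are laws $\mathbb P_{n,u}$ under which $Y_n(u)\sim\nu_n$, and $\Lambda_u=d\mathbb P_{n,u}/d\mathbb P_n$ satisfies $\log\Lambda_u=u^T\Delta_n-\frac12u^TJu+o_p(1)$.*

*Let $\hat u=J^{-1}\Delta_n+o_p(1)$ and $\hat J=J+o_p(1)$ be functions of the data, with $\hat J$ positive definite. Put $\tilde u=\hat u+\hat J^{-1/2}\zeta$. Then the total variation distance between the law of $Y_n(\tilde u)$ and $\nu_n$ tends to zero.*

*Moreover, if jointly measurable functions $\varrho_n(u)$ of $u$ and the data are $o_p(1)$ for each fixed $u$, then $\varrho_n(\tilde u)=o_p(1)$.*

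*Proof.* Let $\varphi_J$ be the $\mathcal N(0,J^{-1})$ density. Given the data, $\tilde u$ has density $q(u)=\varphi_{\hat J}(u-\hat u)$. Define
$$q^\circ(u)=\Lambda_u\,\varphi_J\big(u+J^{-1}D_n(Y_n(u))\big).$$
We have the identity
$$e^{u^T\Delta-u^TJu/2}\varphi_J(J^{-1}\Delta)=\varphi_J(u-J^{-1}\Delta).$$
With (i) and (ii), it shows that $q(u)-q^\circ(u)=o_p(1)$ for each $u$. For any measurable $B_n\subset E_n$, a change of measure gives
$$\mathbb E\big[\mathbf 1_{B_n}(Y_n(u))q^\circ(u)\big]\le I_n(u):=\int_{B_n}\varphi_J(u+J^{-1}D_n(y))\,\nu_n(dy).$$
By Fubini's theorem, $\int I_n(u)\,du=\nu_n(B_n)$.

Let $\Omega_n=\{|\hat u|\le M,\ J/2\le\hat J\le2J\}$. On this event, $q$ is bounded by a fixed, bounded, integrable function $\bar q$. The function
$$u\mapsto\Big(\mathbb E\big[\mathbf 1_{\Omega_n}\mathbf 1_{B_n}(Y_n(u))q(u)\big]-I_n(u)\Big)_+$$
is at most $\bar q(u)$. It is also at most $\mathbb E[\mathbf 1_{\Omega_n}(q(u)-q^\circ(u))_+]$, which tends to zero for each $u$. By dominated convergence,
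$$\mathbb P_n(Y_n(\tilde u)\in B_n)\le\nu_n(B_n)+\mathbb P_n(\Omega_n^c)+o(1).$$
The sequence $B_n$ is arbitrary, and $\limsup_n\mathbb P_n(\Omega_n^c)\to0$ as $M\to\infty$. This proves the first assertion. The second follows by dominated convergence from
$$\mathbb P_n(|\varrho_n(\tilde u)|>\epsilon)\le\mathbb P_n(\Omega_n^c)+\int\bar q(u)\,\mathbb P_n(|\varrho_n(u)|>\epsilon)\,du.\qquad∎$$

Let $p_{nj}$, $r<j\le n$, be $\mathcal F_{j-1}$-measurable probability densities. Call this array *tangent to* $t\in\mathcal H$ if $\sum_j\delta_j^2=o_p(1)$, where
$$\delta_j^2=\int\Big(\sqrt{p_{nj}}-\sqrt{p_j}-\frac{t_j}{2\sqrt n}\sqrt{p_j}\Big)^2dx.$$
Put $H_j^2=\int(\sqrt{p_{nj}}-\sqrt{p_j})^2dx$ and $\rho_j=(p_{nj}/p_j)^{1/2}(X_j)-1$. The ergodic theorem gives
$$\sum_jH_j^2\xrightarrow p\frac{\|t\|^2}4,\qquad\max_jH_j\xrightarrow p0,\qquad\sum_j\mathbb E_{j-1}\Big(\rho_j-\frac{t_j}{2\sqrt n}\Big)^2\xrightarrow p0.\tag{A.1}$$
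Let $F_{nj}$ and $F_j$ be the distribution functions of $p_{nj}$ and $p_j$, and put $U_{nj}=F_{nj}(X_j)$. Since $h$ is increasing, $F_j(X_j)=U_j$. Also
$$\sup_x|F_{nj}(x)-F_j(x)|\le\tfrac12\int|p_{nj}-p_j|\le H_j.\tag{A.2}$$

The next statement is standard; compare Swensen (1985).

**Proposition A.2.** *Let the array be tangent to $t$. Let $\mathbb Q_n$ agree with $\mathbb P$ on $\mathcal F_r$ and have conditional densities $p_{nj}$ afterwards. Then $\mathbb Q_n$ has score $t$. Any sequence of laws with a score is mutually contiguous with $\mathbb P$.*

*Proof.* We have $\mathbb E_{j-1}\rho_j=-H_j^2/2$. By (A.1) and Lenglart's inequality,
$$\sum_j\rho_j=\frac1{2\sqrt n}\sum_jt_j-\frac{\|t\|^2}8+o_p(1),\qquad\sum_j\rho_j^2\xrightarrow p\frac{\|t\|^2}4,\qquad\max_j|\rho_j|\xrightarrow p0.$$
Expand the log likelihood ratio $2\sum_j\log(1+\rho_j)$ to second order, and use $r=o(n)$. Contiguity follows from the martingale central limit theorem and Le Cam's first lemma. ∎

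**Proposition A.3.** *If the array is tangent to $t$, and $K\to\infty$ with $K=o(\log n)$, then*
$$\sum_{|l|\le K}\big(S_l(U_{n\cdot})-S_l(U)+\langle e_l,t\rangle\big)^2\xrightarrow p0.$$
*The sum includes the indices with $k=0$.*

*Proof.* There are at most $2^{K+1}$ indices. The $e_l$ and their first two derivatives are bounded by $C^K=\kappa_n$. We may therefore restrict all time sums to $j>r+K$. Let $d_{lj}=e_l(U_{nj},\dots,U_{n,j-k})-e_{l,j}$. By (A.2), $|d_{lj}|\le\kappa_n\sum_{i\le K}H_{j-i}$. Hence the vector
$$\Big(n^{-1/2}\sum_j(d_{lj}-\mathbb E_{j-1}d_{lj})\Big)_l$$
has total conditional variance at most $\kappa_nn^{-1}\sum_jH_j^2$, and its norm is $o_p(1)$.

For the conditional means, write $c=c_{l_0}$ and note that $\int c(F_{nj})p_{nj}=\int_0^1c=0$. Use (A.2) and the identity
$$p_{nj}-p_j=2(\sqrt{p_{nj}}-\sqrt{p_j})\sqrt{p_j}+(\sqrt{p_{nj}}-\sqrt{p_j})^2.\tag{A.3}$$
They give
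$$\mathbb E_{j-1}c(U_{nj})=-\int c(F_{nj})(p_{nj}-p_j)=-2\,\mathbb E_{j-1}[c(U_j)\rho_j]+O(\kappa_nH_j^2).$$
The leading term is $O(H_j)$. Replacing $U_{n,j-i}$ by $U_{j-i}$ in the remaining factors of $e_l$, we obtain
$$\mathbb E_{j-1}d_{lj}=-2\,\mathbb E_{j-1}[e_{l,j}\rho_j]+O\Big(\kappa_n\sum_{i\le K}H_{j-i}^2\Big).$$
After summation over $j$ and division by $\sqrt n$, the error vector has norm $O_p(\kappa_nn^{-1/2})$.

For adapted arrays put $\langle x,y\rangle_n=n^{-1}\sum_j\mathbb E_{j-1}[x_jy_j]$. It remains to show that $(\langle e_l,2\sqrt n\rho\rangle_n-\langle e_l,t\rangle)_l$ tends to zero in norm. Each entry of the Gram matrix $G=(\langle e_l,e_{l'}\rangle_n)$ is an average of $K$-dependent variables bounded by $\kappa_n$. Their mean is $\mathbf 1\{l=l'\}$, so $|G-I|=o_p(1)$.

Choose a finite combination $t'$ of the $e_l$ with $\|t-t'\|\le\epsilon$. Then $(\langle e_l,t'\rangle_n-\langle e_l,t'\rangle)_l$ tends to zero in norm. By (A.1) and the ergodic theorem, $\|2\sqrt n\rho-t'\|_n\le\epsilon+o_p(1)$. Therefore
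$$\sum_{|l|\le K}\langle e_l,2\sqrt n\rho-t'\rangle_n^2\le\|G\|_{op}\,\|2\sqrt n\rho-t'\|_n^2\le\epsilon^2+o_p(1).$$
Also $\sum_l\langle e_l,t-t'\rangle^2\le\epsilon^2$. Let $\epsilon\downarrow0$. ∎

**Proposition A.4.** *If $V_{r+1:n}$ are iid uniform with ranks $R$, and $K=o(\log n)$, then*
$$\sum_{l\in\mathcal L,\,|l|\le K}\mathbb E|T_l(R)-S_l(V)|\to0.$$

*Proof.* Expand $e_l$ around $(V_j,\dots,V_{j-k})$. Since $\mathbb E(R_j/N-V_j)^2\le C/N$, the second-order terms contribute at most $\kappa_nn^{-1/2}$. The first-order term in coordinate $i$ is $n^{-1/2}N^{-1}\sum_{j,j'}y(j,j')$, where
$$y(j,j')=\partial_ie_l(V_j,\dots,V_{j-k})\big(\mathbf 1\{V_{j'}\le V_{j-i}\}-V_{j-i}\big).$$
Suppose $|j-j'|>k$. Then $y(j,j')$ integrates to zero over $V_{j'}$. It also integrates to zero over $V_{j-k:j}$, because $k\ge1$ and so $\partial_ie_l$ contains a centred factor whose argument is not $V_{j-i}$.

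Thus $\mathbb E[y(j_1,j_1')y(j_2,j_2')]=0$ unless each of the four times is within $k$ of another. There are at most $Ck^2N^2$ such quadruples. The first-order term therefore has second moment at most $\kappa_n/n$. Sum over $i$ and $l$. ∎

Let $A$ be the matrix with rows $\mathbb E[e_ls^{*T}]$, and let $\mathbf S(V)$ be the vector of the $S_l(V)$, in both cases for $l\in\mathcal L$, $|l|\le K$.

**Proposition A.5.** *Assume (M2).*

*(a) For every bounded deterministic sequence $u_n$,*
$$|\mathbf T_{r,n}(\beta_0+u_n/\sqrt n)-\mathbf S(U)+Au_n|\xrightarrow p0.$$
*Consequently, for $t\in\mathcal H^*$ and $u\in\mathbb R^d$,*
$$T[t](R^u)=n^{-1/2}\sum_{j=1}^nt_j-\mathbb E[ts^{*T}]u+o_p(1).\tag{A.4}$$

*(b) For $u\in\mathbb R^d$ and $t^\circ\in\mathcal H^\circ$, there are laws with score $u^Ts^*+t^\circ$ under which $\hat Z_{r+1:n}(\beta_0+u/\sqrt n)$ is iid with a continuous distribution.*

*Proof.* (a) Passing to subsequences, assume $u_n\to u$. By (M2), the array $p_{nj}=\hat p_j(\cdot\,;\beta_0+u_n/\sqrt n)$ is tangent to $u^Ts$. Under the corresponding $\mathbb Q_n$, the variables $U_{nj}=F(\hat Z_j(\beta_0+u_n/\sqrt n))$ are iid uniform and independent of $\mathcal F_r$. They almost surely have the same ranks as the residuals. Proposition A.4 and contiguity give
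$$|\mathbf T_{r,n}(\beta_0+u_n/\sqrt n)-\mathbf S(U_{n\cdot})|=o_p(1).\tag{A.5}$$
Now use Proposition A.3, noting that $\mathbb E[e_ls]=\mathbb E[e_ls^*]$ for $l\in\mathcal L$.

For (A.4), take the inner product with $(\langle t,e_l\rangle)_l$. The difference between $\sum_l\langle t,e_l\rangle S_l(U)$ and $n^{-1/2}\sum_jt_j$ is a sum of martingale differences. Its second moment is at most $\sum_{|l|>K}\langle t,e_l\rangle^2+(r+K)\|t\|^2/n$, which tends to zero.

(b) Take $u_n=u$ above, and let $\chi$ be a finite combination of $c_1,c_2,\dots$. For large $n$, multiply $\mathbb Q_n$ by the density $\prod_{j>r}(1+\chi(U_{nj})/\sqrt n)$. The residuals remain iid with a continuous distribution. By Taylor's formula, contiguity and Proposition A.3, the logarithm of this density is
$$n^{-1/2}\sum_j\chi(U_j)-\langle\chi(U_0),u^Ts\rangle-\tfrac12\|\chi(U_0)\|^2+o_p(1).$$
The new laws thus have score $u^Ts+\chi(U_0)$. Let $\chi(U_0)$ approach $t^\circ-u^T\mathbb E[s|Z_0]$ in $L^2$, and take a sufficiently slow diagonal sequence. ∎

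**Proposition A.6.** *Under (M1)–(M3), $\hat J\xrightarrow pJ$ and $\sqrt n(\hat\beta-\beta_0)=J^{-1}\Delta_n+o_p(1)$.*

*Proof.* By (M1), with probability arbitrarily close to one, each rounded estimator lies in a deterministic set of bounded cardinality. When evaluating $\mathbf T$, we may therefore replace it by a deterministic sequence at the same order of distance from $\beta_0$.

Proposition A.5(a) at sample size $n_0$ gives $|\hat A-A|=o_p(1)$. Parseval's identity gives $A^TA\to J$. Hence $\hat J\xrightarrow pJ$.

Now let $u_n$ be bounded and deterministic. Take $\mathbb Q_n$ and $U_{nj}$ as in the preceding proof, with $r=n_0$. Under $\mathbb Q_n$, the vector $\mathbf S(U_{n\cdot})$ is independent of $\hat A$, and its coordinates are orthogonal with second moments at most one. So, given $\hat A$, the second moment of $(\hat A-A)^T\mathbf S(U_{n\cdot})$ is at most $|\hat A-A|^2$. This product is therefore $o_p(1)$ under $\mathbb Q_n$, and by contiguity under $\mathbb P$. With (A.5) and Proposition A.5(a), we obtain
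$$\hat A^T\mathbf T_{n_0,n}(\beta_0+u_n/\sqrt n)=A^T\mathbf S(U)-A^TAu_n+o_p(1)=\Delta_n-Ju_n+o_p(1).$$
Substitute this into step 3. ∎

## B. Proofs of Theorems 3.2 and 3.3

*Proof of Theorem 3.2.* Let $\psi(z)=-(f'(z)/f(z),\,1+zf'(z)/f(z))^T$. For $\gamma=(a,b)^T$ put $f_\gamma(z)=e^{-b}f(e^{-b}(z-a))$. Under (L1), this location-scale family is differentiable in quadratic mean (Bickel et al., 1993). That is, $\mathbb E\psi(Z_0)=0$ and
$$\int\big(\sqrt{f_\gamma}-\sqrt f-\tfrac12\gamma^T\psi\sqrt f\big)^2dz=o(|\gamma|^2),\qquad\gamma\to0.\tag{B.1}$$
The matrix $\mathcal I=\mathbb E[\psi(Z_0)\psi(Z_0)^T]$ is nonsingular. Otherwise $(a+bz)f(z)$ would be constant for some $(a,b)\neq0$, which is impossible for a density.

For $\eta=(u,v)\in\mathbb R^d\times\mathbb R^2$, put $\beta=\beta_0+u/\sqrt n$ and $(a,b)^T=(v-\bar W^Tu)/\sqrt n$. Define
$$\varepsilon_j(\eta)=e^{-b}(\hat Z_j(\beta)-a)=e^{-\gamma_{j2}}(Z_j-\gamma_{j1}),$$
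where
$$\gamma_{j1}=\frac{\hat m_j(\beta)-m_j+a\hat\sigma_j(\beta)}{\sigma_j},\qquad\gamma_{j2}=b+\log\frac{\hat\sigma_j(\beta)}{\sigma_j}.$$
Fix $M$. All the following bounds are uniform in $|\eta|\le M$.

Let $x_j=\sup|\hat W_j(\beta)-W_j|$, with the supremum as in (L2), and let $y_j^2$ be the $j$th summand in (L3). Then $\sum x_j^2=o_p(n)$, $\sum_{j>r}y_j^2=o_p(1)$ and $\max_j(|W_j|+x_j)=o_p(\sqrt n)$. The mean value theorem for $\log\hat\sigma_j$ shows that
$$\epsilon_n:=\max_{r<j\le n}\ \sup_{|\beta-\beta_0|\le M/\sqrt n}|\hat\sigma_j(\beta)/\sigma_j-1|=o_p(1).$$
Applying it to $\hat m_j$ as well gives, with probability tending to one,
$$\Big|\gamma_j-\frac{(W_j-\bar W)^Tu+v}{\sqrt n}\Big|\le|y_j|+\frac C{\sqrt n}\big(x_j+\epsilon_n(1+|W_j|)\big),\qquad r<j\le n.$$
The squares of the right side sum to $o_p(1)$. In particular, $\max_j|\gamma_j|=o_p(1)$ and $\sum_j|\gamma_j|^2=O_p(1)$.

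The conditional density of $X_j$ that gives $\varepsilon_j(\eta)$ the density $f$ is $\sigma_j^{-1}f_{\gamma_j}((x-m_j)/\sigma_j)$. By (B.1), these densities form an array tangent to
$$t^\eta=u^T(W_0-\bar W)\psi(Z_0)+v^T\psi(Z_0),$$
and $\sup_{|\eta|\le M}\sum_j\delta_j^2=o_p(1)$.

Taking $v=\bar W^Tu$ proves (M2) with $s=W_0\psi(Z_0)$. Then $s^*=(W_0-\bar W)\psi(Z_0)$, and $J=\mathbb E[(W_0-\bar W)\mathcal I(W_0-\bar W)^T]$ is nonsingular by (L2).

Finally take $v=0$. Apply Proposition A.1 with $Y_n(u)=\varepsilon_{r+1:n}(u,0)$, with $\nu_n=F^{\otimes N}$, and with $D_n(y)$ equal to $T[s^*]$ evaluated at the ranks of $y$. The ranks of $Y_n(u)$ are $R^u$, so (i) follows from (A.4). Hypothesis (ii) follows from Proposition A.2, since $t^{(u,0)}=u^Ts^*$. With Proposition A.6, this proves (3.3). ∎

*Proof of Theorem 3.3.* For the arrays just constructed, (A.3) gives
$$F(\varepsilon_j(\eta))=U_j+n^{-1/2}\int_{-\infty}^{X_j}t_j^\eta p_j\,dx+O(\delta_j+H_j^2).$$
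The squared errors sum to $o_p(1)$, uniformly for bounded $\eta$. Fix $l\in\mathcal L$ and $\tau\in(0,1]$. Since $t^\eta$ is linear in $\eta$, Taylor's formula and the ergodic theorem give, uniformly for bounded $\eta$,
$$\frac1{\sqrt n}\sum_{r+k<j\le\tau n}\Big[e_l\big(F(\varepsilon_j(\eta)),\dots,F(\varepsilon_{j-k}(\eta))\big)-e_{l,j}\Big]=\tau\sum_{i=0}^k\mathbb E\Big[\partial_ie_l\int_{-\infty}^{X_{-i}}t^\eta_{-i}p_{-i}\,dx\Big]+o_p(1).$$
The terms with $i\ge1$ vanish because they contain the independent centred factor $c_{l_0}(U_0)$. Integration by parts shows that the expectation for $i=0$ equals $-\langle e_l,t^\eta\rangle=-\mathbb E[e_ls^{*T}]u$.

Insert $u^\dagger=\sqrt n(\beta^\dagger-\beta_0)$ and $v^\dagger=\sqrt n(a_n,b_n)^T+\bar W^Tu^\dagger$, both of which are $O_p(1)$. By hypothesis, the $F(\varepsilon_j(u^\dagger,v^\dagger))$ are asymptotically iid uniform in total variation. So for every finite combination $t$ of the $e_l$, $l\in\mathcal L$,
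$$n^{-1/2}\sum_{j\le\tau n}t_j-\tau\,\mathbb E[ts^{*T}]u^\dagger\xrightarrow d\mathcal N(0,\tau\|t\|^2).$$
Approximation in $L^2$ extends this to all $t\in\mathcal H^*$. The Cramér–Wold device gives
$$n^{-1/2}\sum_{j\le\tau n}s_j^*-\tau Ju^\dagger\xrightarrow d\mathcal N(0,\tau J).\tag{B.2}$$
The case $\tau=1$, with Proposition A.6, is the first assertion.

Suppose that the half-sample expansion holds. Put $\Sigma=J\,\mathbb E[yy^T]J$ and $B=\mathbb E[Jys^{*T}+s^*y^TJ]$. Equating covariances in (B.2) gives $\frac12(J-B+\Sigma)=\frac12J$ at $\tau=\frac12$, and $J-B+2\Sigma=J$ at $\tau=1$. Hence $\Sigma=0$, so $y=0$. ∎

## C. Proofs of Theorems 4.2 and 4.3

*Proof of Theorem 4.2.* (a) Write $t=u_0^Ts^*+t^\circ$. Take the laws from Proposition A.5(b) with score $(u_0+u)^Ts^*+t^\circ$. Under them $R^{u_0+u}$ is uniform. Their log likelihood ratio with respect to $\mathbb Q_n$ is
$$u^T(\Delta_n-Ju_0)-\tfrac12u^TJu+o_p(1).$$
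By contiguity, (A.4) and Proposition A.6 hold under $\mathbb Q_n$. Apply Proposition A.1 with $\mathbb P_n=\mathbb Q_n$, $Y_n(u)=R^{u_0+u}$, $\hat u=\sqrt n(\hat\beta-\beta_0)-u_0$, and $\Delta_n-Ju_0$ in place of $\Delta_n$.

(b) Proposition A.5(b) provides a local null sequence with score $t-t^\perp$. Under it, the log likelihood ratio of $\mathbb Q_n$ converges to $\mathcal N(-\frac12\|t^\perp\|^2,\|t^\perp\|^2)$. The Neyman–Pearson lemma gives the bound.

We have $t^\perp\in\mathcal H^*$ and $\mathbb E[t^\perp s^*]=0$. By (A.4) and the last assertion of Proposition A.1,
$$T[t^\perp](\tilde R)=n^{-1/2}\sum_jt_j^\perp+o_p(1).$$
Reject when this statistic exceeds $z_\alpha\|t^\perp\|$. By Le Cam's third lemma, its limit is $\mathcal N(0,\|t^\perp\|^2)$ under every local null sequence and $\mathcal N(\|t^\perp\|^2,\|t^\perp\|^2)$ under $\mathbb Q_n$. ∎

*Proof of Theorem 4.3.* (a) By Proposition A.4 and the martingale central limit theorem, any finite set of the $T_l(\Pi_N)$ converges to independent standard normal variables $G_l$. Exact $p$-values satisfy $\mathbb E\log(1/q_l(\Pi_N))\le1$, so the tails of the series defining $M_n$ are uniformly small in probability. Hence
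$$M_n(\Pi_N)\xrightarrow d\sum_lw_l\lambda(G_l),\qquad\lambda(x)=-\log\big(2-2\Phi(|x|)\big).$$
The $\lambda(G_l)$ are independent standard exponentials. The limit is therefore continuous and has a unique $(1-\alpha)$-quantile, to which the critical values converge.

Under $\mathbb P$, (A.4) and Propositions A.1 and A.6 give
$$T_l(\tilde R)=S_l(U)-\mathbb E[e_ls^{*T}](J^{-1}\Delta_n+J^{-1/2}\zeta)+o_p(1).$$
These variables are asymptotically jointly Gaussian with the log likelihood ratio. Their limiting covariances with it are
$$\langle e_l,t\rangle-\mathbb E[e_ls^{*T}]J^{-1}\mathbb E[s^*t]=\langle e_l,t^\perp\rangle.$$
The tails of the series remain negligible under $\mathbb Q_n$, by (3.1) and contiguity. So Le Cam's third lemma gives, under $\mathbb Q_n$,
$$M_n(\tilde R)\xrightarrow d\sum_lw_l\lambda\big(G_l+\langle e_l,t^\perp\rangle\big).$$
If $t^\perp=0$, this is the null limit. Otherwise some shift is nonzero. A nonzero shift strictly increases the probability that its summand exceeds any given positive number. Under the null limit, the sum of the other terms is below the critical value with positive probability. Introducing that shift first, and then the others, shows that the limiting rejection probability exceeds $\alpha$.

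(b) Regard $Z_j(\cdot)$ as a stationary ergodic sequence of continuous functions on the neighbourhood in (A). Almost surely, the empirical laws of its blocks of every fixed length converge weakly. Fix a sample path on which this and the convergence in (A) hold.

By step 4, every subsequence has a further subsequence along which $\tilde\beta\to\beta$ for some $\beta\in\Theta_0$. Along it, the empirical block laws of $\tilde Z$ converge to those of $\{Z_j(\beta)\}$. Refining again, the empirical block laws of $(\tilde R_j/N,\tilde Z_j)$ converge to those of a stationary process $(V_j,Z_j')$. Here $V_j$ is uniform and $\{Z'_j\}$ has the law of $\{Z_j(\beta)\}$. The pair $(V_j,Z_j')$ is comonotone, so $Z_j'$ is almost surely its quantile function evaluated at $V_j$.

If $\mathbb Ee_l(V_0,\dots,V_{-k})=0$ for all $l\in\mathcal L$, then by stationarity all nonconstant cosine products have mean zero. The $V_j$, and hence the $Z_j'$, would then be iid, contrary to hypothesis. So $|T_l(\tilde R)|\to\infty$ along the subsequence for some $l$. Since $T_l(\Pi_N)$ is tight, $q_l(\tilde R)\to0$ along it.

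It follows that $M_n(\tilde R)\to\infty$ almost surely. The critical values are bounded, which proves (b). ∎

## D. Proofs of Corollaries 5.1 and 6.1

*Proof of Corollary 5.1.* We have $\sigma_j=1$ and $m_j(\beta)=-\sum_{i\ge1}\pi_i(\beta)X_{j-i}$. On compact subsets of $\Theta$, the $\pi_i$ and their first two derivatives are bounded by $C\rho^i$ for some $\rho<1$. Put $W_j=(\partial_\beta m_j,0)$. For $\beta$ near $\beta_0$,
$$|\hat m_j-m_j|\le C\sum_{i\ge j}\rho^i|X_{j-i}|,$$
$$|\hat W_j(\beta)-W_j|\le C|\beta-\beta_0|\sum_{i\ge1}\rho^i|X_{j-i}|+C\sum_{i\ge j}\rho^i|X_{j-i}|.$$
Taking second moments proves (L3) and the convergence in (L2). The covariance matrix of $\partial_\beta m_0$ is nonsingular, and the Gaussian estimator is $\sqrt n$-consistent (Brockwell and Davis, 1991, Sections 8.8 and 10.8). Since $\mathbb EX_0=0$, we have $\bar W=0$. Theorem 3.2 therefore applies with $a_n=b_n=0$. ∎

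*Proof of Corollary 6.1.* We use the following facts from Berkes et al. (2003, Sections 2, 3 and 5) and Francq and Zakoïan (2004, Theorem 2.2 and its proof).

- The quasi-likelihood estimator is $\sqrt n$-consistent, and $\mathbb E\log^+|X_0|<\infty$.
- In the expansion $\sigma_j^2(\beta)=\pi_0(\beta)+\sum_{i\ge1}\pi_i(\beta)X_{j-i}^2$, the coefficients and their derivatives are bounded by $C\rho^i$, with $\rho<1$, on compact subsets of $\Theta$.
- The supremum of $|\partial_\beta\log\sigma_0^2(\beta)|$ over a neighbourhood of $\beta_0$ is square integrable.
- The derivatives of $\sigma_0^2$ with respect to the original parameters $\alpha_0,\dots,\alpha_p,\theta_1,\dots,\theta_q$ are linearly independent.

Here $m_j=0$, and $\hat\sigma_j\ge1$ in our parametrization. Put $W_j(\beta)=(0,\frac12\partial_\beta\log\sigma_j^2(\beta))$. The truncation errors in $\sigma_j^2$ and its derivative are at most $\Xi\rho^j$, where $\Xi=C\sum_{i\ge0}\rho^iX_{-i}^2<\infty$ almost surely. This proves (L3) and gives
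$$|\hat W_j(\beta)-W_j(\beta)|\le C\,\Xi\rho^j(1+|W_j(\beta)|).$$
By dominated convergence, $\mathbb E\sup_{|\beta-\beta_0|\le\epsilon}|W_0(\beta)-W_0|^2\to0$ as $\epsilon\downarrow0$. The ergodic theorem now gives the convergence in (L2).

Suppose $u^T\partial_\beta\sigma_0^2=a\sigma_0^2$ for a constant $a$. In the original parameters, $\sigma_0^2=\sum_{i=0}^p\alpha_i\partial_{\alpha_i}\sigma_0^2$. After rescaling, we thus have a linear relation among the original derivatives in which $\partial_{\alpha_0}\sigma_0^2$ occurs only through the term $a\sigma_0^2$. Linear independence forces $a=0$ and then $u=0$. Hence (L2) holds, and (3.4) gives the result. ∎

Finally, let $\{X_j\}$ be any stationary ergodic series with $\mathbb E\log^+|X_0|<\infty$. Almost surely, $|X_j|\le e^{o(|j|)}$ as $|j|\to\infty$. The geometric bounds on the $\pi_i$ then give the continuity and uniform convergence in (A) for both models.

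## E. Proof of Theorem 7.1

*Step 1: reduction to a sequence of models.* Let $d_n(\beta,f)$ be the distance in the theorem. The space $[-\frac12,\frac12]\times\mathcal D$ is compact by the Arzelà–Ascoli theorem. In $X_0=Z_0+\beta X_{-1}$, the law of $X_{-1}$ is weakly continuous in $(\beta,f)$, and the density of $Z_0$ is continuous in $L^1$. So the law of $X_0$, and hence that of $X_{1:n}$, is continuous in total variation. Each $d_n$ is therefore continuous.

Suppose the theorem fails. Then the closed sets $\{d_n\le1-1/k\text{ for all }n\ge k\}$ cover the space. By Baire's theorem, one of them has an interior point $(\beta_0,f_0)$. We may choose it so that $|\beta_0|<\frac12$ and $f_0$ is smooth and satisfies (7.1) with a constant below $\frac1{10}$. It suffices to find $(\beta_n,f_n)\to(\beta_0,f_0)$ with $d_n(\beta_n,f_n)\to1$.

*Step 2: undetectable perturbations.* We use the random-sign construction of Ingster; see Ingster and Suslina (2003). Put
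$$L=\lceil n^{1/2}(\log n)^{1/4}\rceil,\qquad\epsilon=n^{-1/2}(\log n)^{2/3},\qquad\delta_n=n^{-1/2}(\log n)^{-1/8}.$$
Choose a nonzero $\chi\in C_c^\infty(0,1)$ with $|\chi|\le1$ that is orthogonal to $1,z,z^2$. For $\omega\in\{-1,1\}^L$ define
$$B_i(z)=\chi(Lz-i+1),\qquad B_\omega=\sum_{i=1}^L\omega_iB_i,\qquad f_\omega=f_0+\epsilon B_\omega.$$
We have $|\epsilon B_\omega(x)-\epsilon B_\omega(y)|\le C\epsilon\min(1,L|x-y|)$ and $\epsilon L/\log L\to0$. Hence all $f_\omega$ belong to $\mathcal D$ for large $n$, and they converge uniformly to $f_0$.

Let $\omega,\omega'$ be independent and uniform. The likelihood ratio of the average of the $f_\omega^{\otimes n}$ with respect to $f_0^{\otimes n}$ has second moment
$$\mathbb E_{\omega,\omega'}\Big(1+\epsilon^2\sum_i\omega_i\omega_i'\int\frac{B_i^2}{f_0}\Big)^n\le\prod_i\cosh\Big(n\epsilon^2\int\frac{B_i^2}{f_0}\Big)\le e^{Cn^2\epsilon^4/L}\to1.\tag{E.1}$$

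The interval $[\beta_0,\beta_0+n^{-1/2}]$ contains a diverging number of disjoint intervals of length $2\delta_n$. One of them, with centre $\beta_n$, contains $\beta_n^\dagger$ with probability $o(1)$ under $(\beta_0,f_0)$.

The laws of $X_{1:n}$ under $(\beta_n,f_0)$ are contiguous to those under $(\beta_0,f_0)$. Indeed, the laws of $X_1$ merge in total variation. Since $f_0$ satisfies (L1), equation (B.1) and Proposition A.2, whose proof also allows $r=1$, apply to the conditional laws. So the same probability is $o(1)$ under $(\beta_n,f_0)$.

By (E.1) and the continuity of the law of $X_0$, it is also $o(1)$ under $(\beta_n,f_\omega)$ on average over $\omega$. We can thus choose $\omega=\omega_n$ such that, with $f_n=f_\omega$ and $B=B_\omega$,
$$\mathbb P_{\beta_n,f_n}(|\beta_n^\dagger-\beta_n|\le\delta_n)\to0.\tag{E.2}$$

*Step 3: a distinguishing statistic.* We now work under $(\beta_n,f_n)$. Define
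$$\Psi(z)=\sup_{|a|\le1,\ 1/2\le b\le2}\ \frac1N\sum_jB(a+bz_j).$$
The antiderivative of $B$ is bounded by $1/L$. Hence, for any smooth density $p$ and any $b>0$,
$$\Big|\int B(a+by)p(y)\,dy\Big|\le\frac{\|p'\|_1}{bL}.\tag{E.3}$$
It follows that $\mathbb EB(Z_0)=\epsilon\|\chi\|_2^2+O(1/L)$. Both $1/L$ and $n^{-1/2}$ are $o(\epsilon)$. Taking $a$ and $b$ to be the sample mean and standard deviation gives
$$\mathbb P\big(\Psi(\operatorname{St}(Z_{r+1:n}))\ge\epsilon\|\chi\|_2^2/2\big)\to1.\tag{E.4}$$

The residuals are $Z_j-\delta X_{j-1}$ with $\delta=\beta_n^\dagger-\beta_n$. Uniformly in $|\delta|\le2$, their sample mean is $o_p(1)$, and their standard deviation lies in $[\frac12,3]$ with probability tending to one. In view of (E.2) and (E.4), it remains to prove that
$$\sup\Big|\frac1N\sum_jB\big(a+b(Z_j-\delta X_{j-1})\big)\Big|=o_p(\epsilon),\tag{E.5}$$
where the supremum is over $|a|\le2$, $\frac16\le b\le4$ and $\delta_n\le|\delta|\le2$.

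Fix such a triple. For a function $w$, write $w^\delta(y)=w(-y/\delta)/|\delta|$. Given $\mathcal F_{j-2}$, the density of $Z_j-\delta X_{j-1}$ is a translate of $p=f_n*f_n^\delta$. We have
$$p'=f_0'*f_n^\delta+\epsilon B*(f_0^\delta)'+\epsilon^2B'*B^\delta,$$
so $\|p'\|_1\le C(1+\epsilon/|\delta|+\epsilon^2L)$. By (E.3), the conditional mean of the $j$th summand in (E.5) is bounded in absolute value by
$$C\Big(\frac1L+\frac\epsilon{L\delta_n}+\epsilon^2\Big)=o(\epsilon).$$

Centre the summands at these conditional means, and apply Azuma's inequality separately to even and odd $j$. For fixed $\lambda>0$, the centred average exceeds $\lambda\epsilon$ in absolute value with probability at most
$$4\exp\big(-\lambda^2(\log n)^{4/3}/C\big).$$
A union bound proves (E.5) on a grid of mesh $n^{-2}$, which has $O(n^6)$ points. The average has Lipschitz constant $O_p(L)$ in $(a,b,\delta)$, so the error between grid points is $O_p(Ln^{-2})=o_p(\epsilon)$. This proves (E.5). Therefore $d_n(\beta_n,f_n)\to1$, which contradicts the choice of $(\beta_0,f_0)$. ∎
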